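\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nullity}{\operatorname{nullity}}

\title{Almost all tournaments are nearly determined\\ by their adjacency spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haemers conjectured that the adjacency spectrum determines almost every graph. Xiang recently proved this when the spectrum of the complement is also given, but for a single spectrum even a bound of $2^{o(n^2)}$ on the typical number of cospectral mates seems to be unknown. We prove a much stronger bound for tournaments: almost every tournament on $n$ vertices shares its ordinary adjacency spectrum with at most $n^{O(n)}$ tournaments. Thus the spectrum retains all but $O(n\log n)$ of the $\binom n2$ bits of a random tournament, and tournaments have $2^{\binom n2-\Theta(n\log n)}$ different spectra. The proof controls the invariant polynomial $\Phi_p$ of a random tournament at all primes $p$ simultaneously. It also shows that almost all tournaments are controllable.
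\end{abstract}

\section{Introduction}

Let $G$ be a graph or a digraph of order $n$ with adjacency matrix $A$. We write $\chi(M;x)=\det(xI-M)$, and we let $e$ be the all-ones vector and $J=ee^\top$. The \emph{spectrum} of $G$ is the multiset of roots of $\chi(A;x)$, and graphs with equal spectra are \emph{cospectral}. The central problem about spectral characterizations is Haemers' conjecture \cite{vDH,Hae} that almost all graphs are determined up to isomorphism by their spectrum.

Most of the progress concerns a variant in which the spectrum of the complement is given as well. A graph determined by the two spectra together is called DGS. The main tool is the \emph{walk matrix}
\[
W=[e,Ae,\dots,A^{n-1}e],
\]
and $G$ is \emph{controllable} if $\det W\ne0$. Building on his work with Xu \cite{WX}, Wang found the following criterion.

\begin{theorem}[\cite{Wang}]\label{wang}
A graph of order $n$ is DGS whenever $2^{-\lfloor n/2\rfloor}\det W$ is an odd square-free integer.
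\end{theorem}

Wang, Wang and Zhu \cite{WWZ} weakened the hypothesis by means of the invariant polynomials
\[
\Phi_p(G;x)=\gcd\bigl(\chi(A;x),\chi(A+J;x)\bigr)\in\F_p[x],
\]
and Wang, Tang and Wang \cite{WTW} weakened it further by factorizing $\Phi_p$. None of these criteria is known to hold for a positive proportion of graphs. Xiang overcame this difficulty by combining the arithmetic method with random matrix theory.

\begin{theorem}[\cite{Xiang}]\label{xiang}
Almost all graphs are DGS.
\end{theorem}

Far less is known about the adjacency spectrum alone. Koval and Kwan \cite{KK} showed that it determines exponentially many graphs of order $n$. Wang and Zhao \cite{WZ} and Zhao \cite{Zhao} showed that a random graph has no cospectral mate arising from a rational orthogonal matrix with small denominators. These results do not limit the total number of mates of a typical graph. To our knowledge, it has not been shown for graphs, digraphs or tournaments that this number is $2^{o(n^2)}$, that is, that the spectrum loses only a negligible part of the information.

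The purpose of this paper is to prove this, in a strong form, for tournaments. A \emph{tournament} $T$ is an orientation of the complete graph, so its adjacency matrix satisfies $A+A^\top=J-I$. There are $2^{\binom n2}$ tournaments on $\{1,\dots,n\}$, exactly as many as there are graphs, and a \emph{random tournament} is a uniform choice among them. Let $\mu(T)$ be the number of isomorphism classes of tournaments cospectral with $T$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that a random tournament $T$ of order $n$ satisfies $\mu(T)\le n^{Cn}$ with probability tending to $1$.
\end{theorem}

Forgetting the vertex labels already loses about $n\log_2n$ bits. By Theorem \ref{main}, passing to the spectrum loses only a constant multiple of this amount. In particular, we obtain the order of the second term in the enumeration of spectra.

\begin{corollary}\label{count}
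Tournaments of order $n$ have $2^{\binom n2-\Theta(n\log n)}$ different adjacency spectra.
\end{corollary}

Theorem \ref{main} falls short of a uniqueness theorem. Reversing all arcs preserves the spectrum, so the exact analogue of Haemers' conjecture would be that $\mu(T)=2$ for almost all $T$. We prove neither this nor Haemers' conjecture itself.

The arithmetic method was applied to tournaments by Qiu, Wang and Wang \cite{QWW}. Bounds on the number of generalized cospectral mates were obtained from walk matrices in \cite{RSA} for graphs and in \cite{Raza} for oriented graphs. Like Theorem \ref{wang}, these results assume arithmetic conditions on $W$. The key to Theorem \ref{main} is the following set of weaker conditions, which we can prove for almost all tournaments. Throughout, logarithms are natural unless a base is shown, and
\[
P=\exp(\log^6n).
\]

\begin{theorem}\label{arith}
There is a constant $c>0$ such that, with probability tending to $1$, a random tournament $T$ of order $n$ has the following properties.
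\begin{itemize}
\item[\textup{(i)}] $T$ is controllable.
\item[\textup{(ii)}] The part of $|\det W|$ composed of primes $p\le P$ is at most $\exp(\log^{29}n)$.
\item[\textup{(iii)}] There are at most $\log^2n$ pairs $(p,\beta)$ such that $p>P$ is prime, $\beta$ is a monic irreducible factor of $\Phi_p(T;x)$, and $p^{\deg\beta}\le\exp(cn)$.
\item[\textup{(iv)}] $\Phi_p(T;x)$ is square-free for every prime $p>P$.
\end{itemize}
\end{theorem}

Several ideas are taken from earlier work. Xiang \cite{Xiang} describes generalized cospectral mates by ideals of a finite ring, uses chain rings, randomizes $e$ by switching, and lists the dangerous primes through a discriminant. He also lifts from large primes to characteristic zero, following Nguyen and Wood \cite{NW}. We use all of these devices. The situation for tournaments differs from that for graphs in that large primes cannot be excluded, since they already occur in the passage from $T$ to its converse. They have to be counted, and part (iii) needs estimates for moduli as large as $\exp(cn)$. We obtain these by the character sum method of Wood \cite{Wood}. As in \cite{CJMS}, we discard all entries outside one off-diagonal block. We then apply a swapping argument in the style of Kahn, Koml\'os and Szemer\'edi \cite{KKS} and of Hunter, Kwan and Sauermann \cite{HKS}.

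Section 2 contains the algebraic part of the argument, and Section 3 proves the character sum estimate. Parts (i)--(iii) of Theorem \ref{arith} are established in Section 4, and part (iv) in Section 5. Theorem \ref{main} and Corollary \ref{count} are deduced in Section 6. We always assume that $n$ is large, and ``whp'' means with probability tending to $1$.

\section{Cospectral tournaments and ideals}

For a tournament $T$ of order $n$, put
\[
f(x)=\chi(A;x),\qquad g(x)=e^\top\adj(xI-A)e,\qquad R(T)=\Z[x]/(f,g).
\]
The matrix determinant lemma gives $\det(xI-A+sJ)=f+sg$ for every $s$. Hence $\Phi_p(T;x)=\gcd(f,g)$ over $\F_p$. Taking $s=1$ and using $J-A=I+A^\top$, we obtain the known identity
\begin{equation}\label{fg}
g(x)=(-1)^nf(-1-x)-f(x).
\end{equation}
Since $g/f=\sum_{j\ge0}(e^\top A^je)x^{-j-1}$, the spectrum of $T$ determines all the numbers $e^\top A^je$.

\begin{proposition}\label{ideals}
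If $T$ is controllable, then $|R(T)|=(\det W)^2$, and $\mu(T)$ is at most the number of ideals of $R(T)$.
\end{proposition}

\begin{proof}
Let $\Lambda=W\Z^n$, and let $\Lambda^*\supset\Z^n$ be its dual lattice. As $A+A^\top=J-I$, a subgroup of $\Z^n$ containing $e$ is $A$-invariant if and only if it is $A^\top$-invariant. Thus $\Lambda$ is also generated by the vectors $(A^\top)^ie$, and $\Lambda^*$ is $A$-invariant.

Identify $\Q[x]/(f)$ with $\Q^n$ by $h\mapsto h(A)e$, and let $r$ be the remainder of $hg$ modulo $f$. For $i\ge0$, the coefficient of $x^{-i-1}$ in $r/f$ is $e^\top A^ih(A)e$. Therefore $r=0$ only if $h(A)e=0$. Moreover, since $f$ is monic, $r\in\Z[x]$ if and only if $h(A)e\in\Lambda^*$. So multiplication by $g$ is a bijection of $\Q[x]/(f)$ that carries $\Lambda^*$ onto $\Z[x]/(f)$ and $\Lambda$ onto the ideal $(g)$. This gives an isomorphism $\Lambda^*/\Lambda\cong R(T)$ of $\Z[x]$-modules, and the first assertion follows.

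Let $T'$ be cospectral with $T$, with matrices $A'$ and $W'$. The entries $e^\top(J-I-A)^iA^je$ of $W^\top W$ are fixed polynomials in the numbers $e^\top A^ke$. Hence $W^\top W=W'^\top W'$, and $Q=WW'^{-1}$ is orthogonal. We have $Qe=e$. We also have $QA'=AQ$, because $W^{-1}AW$ and $W'^{-1}A'W'$ are the same companion matrix. Thus $Q\Z^n$ is an $A$-invariant lattice between $\Lambda$ and $\Lambda^*$, and it corresponds to an ideal of $R(T)$.

If two tournaments give matrices $Q_1,Q_2$ with $Q_1\Z^n=Q_2\Z^n$, then $Q_1^{-1}Q_2$ is an integral orthogonal matrix fixing $e$. It is therefore a permutation matrix, and the two tournaments are isomorphic.
\end{proof}

\begin{lemma}\label{chain}
Let $T$ be controllable, and suppose that $\Phi_p(T;x)$ is square-free. Then the $p$-primary part of $R(T)$ is a product of local rings, one for each monic irreducible factor $\beta$ of $\Phi_p(T;x)$. The ring belonging to $\beta$ has order $p^{l_\beta\deg\beta}$ for some $l_\beta\ge1$, and it has exactly $l_\beta+1$ ideals.
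\end{lemma}

\begin{proof}
The ring $R(T)/(p)=\F_p[x]/(\Phi_p)$ is the product of the fields $\F_p[x]/(\beta)$. So the maximal ideal of each local factor is generated by $p$, and the ideals of that factor are the powers of $(p)$.
\end{proof}

We next generate a random tournament one vertex at a time. Take a skew-symmetric matrix of order $n+1$ whose entries above the diagonal are independent uniform signs. Let $S_m$ be its leading principal submatrix of order $m$, and write
\[
S_{m+1}=\begin{pmatrix}S_m&b_m\\-b_m^\top&0\end{pmatrix},\qquad F_m=\chi(S_m;x).
\]
Then $b_m$ is independent of $S_m$, and
\begin{equation}\label{rec}
F_{m+1}=xF_m+b_m^\top\adj(xI-S_m)b_m .
\end{equation}
Let $T_m$ be the tournament with $A-A^\top=\diag(b_m)S_m\diag(b_m)$. It is a random tournament of order $m$, and from now on we take $T=T_n$. Since $A-A^\top=2A+I-J$, the polynomials $f,g$ of $T_m$ satisfy
\begin{equation}\label{dict}
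F_m(2x+1)=2^{m-1}(2f+g),\qquad F_{m+1}(2x+1)=(2x+1)F_m(2x+1)+2^{m-1}g .
\end{equation}
Thus, for odd $p$, the polynomial $\Phi_p(T;x)$ agrees with $\gcd(F_n,F_{n+1})$ up to a scalar and the substitution $x\mapsto2x+1$.

\begin{definition}
Let $p$ be an odd prime and let $\beta\in\F_p[x]$ be monic and irreducible. Step $m$ is \emph{degenerate for $(p,\beta)$} if, over $\F_p$, we have $\beta\mid F_m$ and $b_m$ is orthogonal to $\ker\beta(S_m)$ or to $\ker\beta(S_m^\top)$.
\end{definition}

When $\beta\mid F_m$, both kernels are $S_m$-invariant, and each contains an $S_m$-invariant subspace of dimension $\deg\beta$.

\begin{lemma}\label{run}
Let $p$ and $\beta$ be as above.
\begin{itemize}
\item[\textup{(i)}] If $\beta$ divides $F_n$ and $F_{n+1}$, then some step $m\in[n/2,n]$ is degenerate for $(p,\beta)$.
\item[\textup{(ii)}] If $\beta^2$ divides $F_n$ and $F_{n+1}$, then there is an $m\in[n/2,n]$ with $\beta^2\mid F_m$ such that either step $m$ is degenerate for $(p,\beta)$, or $\beta^2\nmid F_{m-1}$ and $\beta^2\mid F_{m+1}$.
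\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda$ be a root of $\beta$, and let $k_m$ be the nullity of $S_m-\lambda I$. We always have $k_{m-1}\ge k_m-1$. Suppose that $k_m\ge1$ and that step $m$ is not degenerate. Since $b_m$ has entries in $\F_p$, Galois conjugation shows that $b_m$ is orthogonal to neither the left nor the right kernel of $S_m-\lambda I$. The new row and column then raise the rank by two, so $k_{m+1}=k_m-1$.

If (i) fails, downward induction gives $k_m\ge n+2-m$ for all $m\in[n/2,n]$. This is impossible for $m=\lceil n/2\rceil$. For (ii), apply (i) if $\beta^2\mid F_m$ for all $m\in[n/2,n]$. Otherwise, let $m-1$ be the largest index in this range with $\beta^2\nmid F_{m-1}$.
\end{proof}

\section{An estimate for character sums}

We shall often use the following fact, which is proved by conditioning on all but $k$ suitable coordinates.

\begin{lemma}[\cite{Odl}]\label{odl}
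Suppose that the coordinates of a random vector over a field are independent, and that each takes any given value with probability at most $\alpha$. Then the vector lies in a given subspace of codimension $k$ with probability at most $\alpha^k$.
\end{lemma}

For a vector or matrix $y$ over $\Z/q\Z$, let
\[
\En(y)=\sum_i\bigl(1-\cos(2\pi y_i/q)\bigr)=2\sum_i\sin^2(\pi y_i/q),
\]
where the sum runs over all entries. The function $\sqrt{\En}$ is subadditive, and for a single residue $z$ we have
\begin{equation}\label{cos}
|\cos(\pi z/q)|\le\exp(-\En(z)/4).
\end{equation}
Let $\nu_t$ be the law of the difference of two independent Poisson variables of mean $t/2$. If $\xi$ has law $\nu_t$, then $\E\exp(2\pi i\xi z/q)=\exp(-t\En(z))$. Fix $\alpha<1$ such that, for $t\in\{\frac14,\frac18,\frac1{16}\}$, every residue class to a modulus greater than $1$ has $\nu_t$-measure at most $\alpha$. This is possible because $\nu_t$ charges both $0$ and $1$.

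For a $k$-dimensional subspace $Y\subset\F_p^b$, let $\rho_t(Y)$ be the probability that a vector with independent $\nu_t$ entries is orthogonal to $Y$. By Fourier inversion,
\[
p^k\rho_t(Y)=\vartheta_t(Y),\qquad\text{where}\quad\vartheta_t(Y)=\sum_{y\in Y}\exp(-t\En(y)).
\]
In the next two lemmas, $t\in\{\frac14,\frac18\}$. The use of dilates in the first one follows Bukh \cite{Bukh}.

\begin{lemma}\label{growth}
There is an absolute constant $\gamma>0$ with the following property. If $p$ is odd, $k=\dim Y$ exceeds an absolute constant and $\rho_t(Y)\ge p^{-k/2}$, then $\rho_{t/2}(Y)\ge\exp(\gamma k)\rho_t(Y)$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and let $\cA=\{y\in Y:\En(y)\le\delta k\}$. If $|\cA|\le\vartheta_t(Y)/2$, then the terms outside $\cA$ show that $\vartheta_{t/2}(Y)\ge\frac12\exp(t\delta k/2)\vartheta_t(Y)$, as required. We assume that $|\cA|>\vartheta_t(Y)/2\ge p^{k/2}/2$ and derive a contradiction.

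Choose $k$ coordinates onto which $Y$ projects bijectively, and regard $\cA$ as a symmetric set of integer points in $(-p/2,p/2)^k$. Put $\kappa=|\cA+\cA+\cA|/|\cA|$, and write $2^j\cdot\cA$ for the dilate of $\cA$. Ruzsa's triangle inequality $|X||X'-X''|\le|X-X'||X-X''|$, with $X=2^j\cdot\cA$, gives
\[
|\cA+2^{j+1}\cdot\cA|\le\frac{|\cA+2^j\cdot\cA|\,|\cA+2\cdot\cA|}{|\cA|}\le\kappa|\cA+2^j\cdot\cA| .
\]
Hence $|\cA+2^j\cdot\cA|\le\kappa^j|\cA|$ for $j\ge1$. For $j=\lceil\log_2p\rceil\le2\log_2p$, the left side equals $|\cA|^2$. Therefore $\kappa\ge2^{k/4-1}$.

A point of $\cA$ has at most $2\delta k$ coordinates of absolute value at least $p/6$. So a point of $\cA+\cA+\cA$ has at most $6\delta k$ coordinates outside $(-p/2,p/2)$. If $\delta$ is small, the fibres of reduction modulo $p$ on this sumset have size at most $\sum_{i\le6\delta k}\binom ki2^i\le2^{k/8}$. The reduced sums correspond to vectors $y\in Y$ with $\En(y)\le9\delta k$. Consequently,
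\[
\vartheta_t(Y)\ge\exp(-9\delta k)2^{k/8-1}|\cA|>2|\cA|
\]
for small $\delta$ and large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{tail}
There are absolute constants $k_0$ and $c_0>0$ with the following property. Let $M$ be an $a\times b$ matrix with independent $\nu_t$ entries, where $b$ is large and $b-1\le a\le2b$. Let $K$ be the dimension of its right kernel over $\F_p$. Then
\begin{align}
\Pr(K=k)&\le(a\alpha^k)^{a-b+k}&&\text{for }k\ge1,\label{t1}\\
\Pr(K=k)&\le(ap^{-k/2})^{a-b+k}+\exp(-c_0kb)&&\text{for }k\ge k_0\text{ and odd }p.\label{t2}
\end{align}
\end{lemma}

\begin{proof}
For a $k$-dimensional subspace $Y$, let $\pi(Y)$ be the probability that the first $b-k$ rows span $Y^\perp$. Then $\sum_Y\pi(Y)\le1$ and
\[
\Pr(K=k)\le\binom a{b-k}\sum_Y\pi(Y)\rho_t(Y)^{a-b+k}.
\]
The binomial coefficient is at most $\min(a^{a-b+k},4^b)$. Lemma \ref{odl} gives $\rho_t(Y)\le\alpha^k$, which proves \eqref{t1}.

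The subspaces with $\rho_t(Y)\le p^{-k/2}$ account for the first term of \eqref{t2}. Those with $\rho_t(Y)\le\alpha^{b/3}$ contribute at most $4^b\alpha^{b(k-1)/3}$. Let $Y$ be any other subspace, so that $k<b/3$. Put $u=\lfloor b/2\rfloor$, and take $u$ new rows with independent $\nu_{t/2}$ entries. By Lemma \ref{odl}, they are linearly independent and lie in $Y^\perp$ with probability at least $(\rho_{t/2}(Y)-\alpha^{b/2})^u\ge(\rho_{t/2}(Y)/2)^u$.

Suppose that this happens and that the $b-k$ old rows span $Y^\perp$. Then the new rows and some $b-k-u$ of the old rows span $Y^\perp$, and the other $u$ old rows lie in $Y^\perp$. Thus
\[
\pi(Y)\bigl(\rho_{t/2}(Y)/2\bigr)^u\le2^b\pi'(Y)\rho_t(Y)^u,
\]
where $\pi'(Y)$ is the probability that $u$ new and $b-k-u$ old rows span $Y^\perp$. Since $\sum_Y\pi'(Y)\le1$, Lemma \ref{growth} shows that these subspaces contribute at most $8^b(2\exp(-\gamma k))^u$. Taking $k_0$ large gives \eqref{t2}.
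\end{proof}

Put $d_0=\max(2k_0,65)$. The constant $c>0$ of Theorem \ref{arith} is chosen last, and every statement below holds once $c$ is small enough.

\begin{definition}
Let $q$ be a prime power and $d\ge1$. The pair $(q,d)$ is \emph{admissible for $m$} if $q^d\le\exp(m^{1/3})$, or if $q$ is prime, $q\le\exp(cm)$ and $d\le d_0$.
\end{definition}

In both cases $q^{d^2}\le\exp(cd_0^2m)$ for large $m$.

\begin{proposition}\label{fourier}
There is an absolute constant $c_1\in(0,\frac14)$, independent of $c$, with the following property. Let $m$ be large and let $(q,d)$ be admissible for $m$. For $m\times d$ matrices $V,Y$ over $\Z/q\Z$, put $Z=YV^\top-VY^\top$. Then
\[
q^{-dm}\sum_{V,Y:\,Z\ne0}\ \prod_{i<j}|\cos(\pi Z_{ij}/q)|\le\exp(-c_1m).
\]
\end{proposition}

\begin{proof}
Put $a=\lfloor m/2\rfloor$, $b=\lceil m/2\rceil$ and $s=2d$. A random partition of the indices into sets $I,I'$ of sizes $a,b$ separates a given pair with probability at least $\frac12$. The corresponding block of $Z$ is $[Y_I,-V_I][V_{I'},Y_{I'}]^\top$. By \eqref{cos}, the sum in the statement is therefore at most $2\Sigma$, where
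\[
\Sigma=\sum_{X,U:\,XU^\top\ne0}\exp\bigl(-\En(XU^\top)/4\bigr)
\]
and $X,U$ range over the $a\times s$ and $b\times s$ matrices. Let $N_U$ and $H_U$ be the kernel and the image of $U$ acting on $(\Z/q\Z)^s$, and define $\vartheta_t(H_U)$ by the same formula as before. Summing over the rows of $X$ gives
\[
\Sigma=\sum_U|N_U|^a\bigl(\vartheta_{1/4}(H_U)^a-1\bigr).
\]
Fix $\eta\in(0,\frac13)$ with $(1+\eta)\alpha<1$. We split the sum into two parts.

First consider the $U$ with $\vartheta_{1/4}(H_U)\le1+\eta$. The term of such a $U$ is at most
\[
a(1+\eta)^a|N_U|^{a-1}\sum_{x\notin N_U}\exp(-\En(Ux)/4).
\]
Fix a subgroup $N$ and an element $x\notin N$. The sum of $\exp(-\En(Ux)/4)$ over all $U$ with rows in $N^\perp$ equals $(|N^\perp|\Pr(\xi x\in N))^b$, where $\xi$ has law $\nu_{1/4}$. This is at most $(\alpha q^s/|N|)^b$. There are at most $q^{s^2}$ subgroups $N$, so this part of $\Sigma$ is at most
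\begin{equation}\label{part1}
a\,q^{s^2+s+sb}\bigl((1+\eta)\alpha\bigr)^a .
\end{equation}

Now suppose that $\vartheta_{1/4}(H_U)>1+\eta$, and let $\cA=\{y\in H_U:\En(y)\le\frac1{100}\}$. We claim that $\vartheta_{1/4}(H_U)\ge(1+\eta)|\cA|$. This is clear if $|\cA|=1$. Otherwise, the elements of $\cA$ lift to integer vectors with entries in $(-q/4,q/4)$, so $|\cA+\cA|\ge2|\cA|-1\ge\frac32|\cA|$. As $\En\le\frac4{100}$ on $\cA+\cA$, we get $\vartheta_{1/4}(H_U)\ge\frac43|\cA|$, and the claim follows.

Thus a fixed proportion of $\vartheta_{1/4}(H_U)$ comes from terms with $\En(y)>\frac1{100}$. Hence $\vartheta_{1/8}(H_U)\ge(1+\eta')\vartheta_{1/4}(H_U)$ for an absolute constant $\eta'>0$. Let $M$ and $K$ be as in Lemma \ref{tail}, with $t=\frac18$ and $p$ the prime dividing $q$. The kernel of $M$ modulo $q$ has at most $q^K$ elements, so Fourier inversion gives
\[
\sum_U|N_U|^a\vartheta_{1/8}(H_U)^a=q^{sa}\,\E\,\#\{U:MU=0\}\le q^{sa}\,\E\,q^{sK}.
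\]
The second part of $\Sigma$ is therefore at most
\begin{equation}\label{part2}
(1+\eta')^{-a}q^{sa}\,\E\,q^{sK}.
\end{equation}

It remains to bound $\E\,q^{sK}$. If $q^d\le\exp(m^{1/3})$, then \eqref{t1} gives $q^{sk}\Pr(K=k)\le1$ for $k>\sqrt m$, so $\E\,q^{sK}\le\exp(o(m))$. Otherwise $q$ is a prime larger than $m$, and $s\le2d_0$. For $k>16d_0$, inequality \eqref{t2} then gives
\[
q^{sk}\Pr(K=k)\le q^{sk-k^2/8}+q^{sk}\exp(-c_0kb)\le2 .
\]
Hence $\E\,q^{sK}\le\exp(32d_0^2cm)+2m$. For small $c$, both \eqref{part1} and \eqref{part2} are thus smaller than $q^{dm}$ by an exponential factor whose rate is an absolute constant.
\end{proof}

\section{Small factors of $\Phi_p(T;x)$}

Let $q$ be a power of a prime $p$. Call a matrix over $\Z/q\Z$ a \emph{frame} if its columns are linearly independent modulo $p$. Let $X(q,d)$ be the number of free submodules of rank $d$ in $(\Z/q\Z)^n$ that are $A$-invariant and orthogonal to $e$. We use repeatedly that at least a quarter of all square matrices of a given order over $\Z/q\Z$ are invertible.

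\begin{proposition}\label{moment}
Let $q=p^k$, and let $(q,d)$ be admissible for $n$. Then
\[
\E X(q,d)\le4\bigl(4(k+1)/q\bigr)^d+5\exp(-c_1n).
\]
If $k=1$, then $\E X(p,d)\le64(d+1)p^{-d}+5\exp(-c_1n)$.
\end{proposition}

\begin{proof}
Counting bases gives
\[
\E X(q,d)\le4q^{-d^2}\sum_\Theta\sum_V\Pr(AV=V\Theta),
\]
where $\Theta$ ranges over the $d\times d$ matrices and $V$ over the $n\times d$ frames with $e^\top V=0$. Put $\omega(z)=\exp(2\pi iz/q)$. Then
\[
\Pr(AV=V\Theta)=q^{-dn}\sum_Y\E\,\omega\bigl(\tr Y^\top(AV-V\Theta)\bigr).
\]
Write $v_i^\top$ and $y_i^\top$ for the rows of $V$ and $Y$, and put $Z=YV^\top-VY^\top$. We have
\[
\tr Y^\top AV=\sum_{i>j}y_i^\top v_j+\sum_{i<j}A_{ij}Z_{ij}.
\]
By Proposition \ref{fourier}, the terms with $Z\ne0$ contribute at most $4\exp(-c_1n)$ in total. Since $V$ has a left inverse, $Z=0$ if and only if $Y=V\Gamma$ for a symmetric matrix $\Gamma$, which is then unique.

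Fix $\Theta$ and $\Gamma$. Lift them to integer matrices, with $\Gamma$ symmetric and, if $q$ is odd, with all entries of $\Gamma$ even. Then
\[
\psi(v)=\omega\bigl(-v^\top(\tfrac12\Gamma+\Theta\Gamma)v\bigr)
\]
is well defined on $(\Z/q\Z)^d$. Because $\sum_iv_i=0$, the term with $Y=V\Gamma$ equals $\prod_i\psi(v_i)$. We extend the sum to all $V$ with $e^\top V=0$, which adds at most $2^{d-n}q^{dn}$ terms. The extended sum is
\begin{equation}\label{gauss}
q^{-d}\sum_u\Bigl(\sum_v\psi(v)\omega(u^\top v)\Bigr)^n ,
\end{equation}
where $u,v\in(\Z/q\Z)^d$. We have $\psi(v+w)=\psi(v)\psi(w)\omega(-v^\top\Omega w)$, where
\[
\Omega=\Gamma+\Theta\Gamma+\Gamma\Theta^\top .
\]
If $\Omega=0$ modulo $q$, then $\psi$ is a character and \eqref{gauss} equals $q^{dn-d}$. Otherwise the inner sum has squared modulus at most $q^d|\ker\Omega|\le q^{2d}/2$, so \eqref{gauss} has modulus at most $2^{-n/2}q^{dn}$. For small $c$ we have $4q^{d^2}(2^{d-n}+2^{-n/2})\le\exp(-c_1n)$. Therefore
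\begin{equation}\label{pairs}
\E X(q,d)\le4q^{-d^2-d}\,\#\{(\Gamma,\Theta):\Omega=0\}+5\exp(-c_1n).
\end{equation}

We count these pairs according to the column module $U$ of $\Gamma$. After a change of basis, $U=\bigoplus_ip^{a_i}\Z/q\Z$ with $0\le a_1\le\dots\le a_d\le k$. Call $(a_i)$ the type of $U$. Put $\Pi=\prod_{i<j}p^{a_j-a_i}$, and let $h$ be the number of distinct $a_i$.

The image $\mathcal I$ of the map $\Theta\mapsto\Theta\Gamma+\Gamma\Theta^\top$ depends only on $U$. It consists of the symmetric matrices whose $(i,j)$ entry is a multiple of $p^{a_i}$ for $i<j$ and of $2p^{a_i}$ for $i=j$. The equation $\Omega=0$ has $q^{d^2}/|\mathcal I|$ solutions $\Theta$ if $\Gamma\in\mathcal I$, and none otherwise. The $(i,j)$ entry of $\Gamma$ is a multiple of $p^{a_j}$, so at most $|\mathcal I|/\Pi$ matrices $\Gamma$ qualify. Hence $U$ accounts for at most $q^{d^2}/\Pi$ pairs.

There are $q^{d^2}/\Pi$ matrices that map $U$ into itself. Modulo $p$ they are block triangular with $h$ arbitrary diagonal blocks, so a proportion at least $4^{-h}$ of them are invertible. By the orbit--stabilizer theorem, at most $4^h\Pi$ modules have the type of $U$. Each type thus accounts for at most $4^hq^{d^2}$ pairs. In general there are at most $(k+1)^d$ types, and $h\le d$. For $k=1$ there are $d+1$ types, and $h\le2$. Both bounds now follow from \eqref{pairs}.
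\end{proof}

Lemma \ref{run} is not available for $p=2$. For this prime we estimate $\E X(2,d)$ directly, for all $d$.

\begin{lemma}\label{two}
For $1\le d\le n$, we have $\E X(2,d)=O\bigl(n(3/4)^{d/2}\bigr)$.
\end{lemma}

\begin{proof}
We work over $\F_2$ and put $Q(v)=\sum_{i<j}v_iv_j$. The matrix $A$ is the sum of the strictly lower triangular all-ones matrix and a uniformly random alternating matrix. Let $H\subset e^\perp$ have dimension $d$, and let its radical $H_0=H\cap H^\perp$ have dimension $r$. The restriction $A|_H$ is uniform among the $2^{nd-d(d+1)/2}$ linear maps $\sigma\colon H\to\F_2^n$ with $v^\top\sigma(v)=Q(v)$ on $H$.

As $\sigma$ ranges over the endomorphisms of $H$, the form $v^\top\sigma(v)$ ranges uniformly over the quadratic forms on $H$ that vanish on $H_0$. These make up a space of dimension $d(d+1)/2-r(r+1)/2$. Consequently,
\begin{equation}\label{invprob}
\Pr(AH\subset H)\le2^{-d(n-d)+r(r+1)/2},
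\end{equation}
and the probability is zero unless $Q$ vanishes on $H_0$.

On $e^\perp$, the polar form of $Q$ is the standard inner product. So $Q$ is a nonzero quadratic function on any subspace of $e^\perp$ of dimension greater than $n/2$, and it vanishes on at most $\frac34$ of that subspace. We count the possible $H_0$ by choosing a basis one vector at a time. Each vector is a zero of $Q$ orthogonal to $e$ and to the earlier vectors. As $r\le n/2$, the factor $\frac34$ applies at every step except possibly the last.

If $e\notin H_0$, this gives $O\bigl((3/4)^r2^{r(n-1-r)-r(r-1)/2}\bigr)$ choices for $H_0$. There are then $O(2^{(d-r)(n-1-r-d)})$ choices for $H$. By \eqref{invprob}, the contribution is $O((3/4)^r2^{r-d})=O((3/4)^d)$.

If $e\in H_0$, we start the basis with $e$ and get $O\bigl((3/4)^r2^{(r-1)(n-r)-r(r-1)/2}\bigr)$ choices for $H_0$. There are then $O(2^{(d-r)(n-r-d)})$ choices for $H$. The contribution is $O((3/4)^r2^{2r-n})=O((3/4)^{n/2})$. Summing over $r$ proves the lemma.
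\end{proof}

\begin{proposition}\label{small}
A random tournament is controllable with probability $1-O(n^{-3})$, and property \textup{(ii)} of Theorem \ref{arith} holds whp.
\end{proposition}

\begin{proof}
Put $D=\lceil\log^7n\rceil$ and $r_p=\nullity_pW$. By Lemmas \ref{run}(i) and \ref{odl}, the probability that $\Phi_p(T;x)$ has an irreducible factor of degree greater than $D$ for some odd $p\le P$ is at most $2n^2P2^{-D}\le n^{-3}$. Suppose that there is no such factor.

The kernel of $W^\top$ over $\F_p$ is $A^\top$-invariant and orthogonal to $e$, so it is also $A$-invariant. The matrices $A$ and $A+J$ agree on it, so the characteristic polynomial of $A$ on this kernel divides $\Phi_p(T;x)$. For odd $p\le P$, its composition factors therefore have dimension at most $D$. Hence $r_p>0$ implies that $X(p,d)>0$ for some $d\le D$, and $r_p>D$ implies that $X(p,d)>0$ for some $d\in(D,2D]$.

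Apply the first implication to one prime $p\in[n^3,2n^3]$. Proposition \ref{moment} gives $\Pr(p\mid\det W)=O(n^{-3})$, which proves the first assertion.

The second implication and Proposition \ref{moment}, together with Lemma \ref{two} for $p=2$, show that whp $r_p\le D$ for all $p\le P$. Proposition \ref{moment} also gives
\[
\sum_{p\le P}\sum_{d\le D}\E X(p,d)=O(\log\log P),\qquad\sum_{p\le P}\sum_{d\le D}\E X(p^D,d)=o(1).
\]
So whp at most $\log n$ primes $p\le P$ divide $\det W$, and $X(p^D,d)=0$ for all $p\le P$ and $d\le D$.

In the notation of Proposition \ref{ideals}, the group $\Lambda^*/\Z^n$ is isomorphic to $\Z^n/W\Z^n$. Write its $p$-primary part as $N\cong\bigoplus_{i\le r_p}\Z/p^{a_i}\Z$, where $a_1\ge\dots\ge a_{r_p}>a_{r_p+1}=0$. Suppose that $a_d-a_{d+1}\ge D$ for some $d$. Then the $p^D$-torsion subgroup of $p^{a_{d+1}}N$ is $A$-invariant and free of rank $d$ over $\Z/p^D\Z$. Multiplying representatives by $p^D$ gives a submodule counted by $X(p^D,d)$, which we have excluded. Hence $\sum_ia_i\le D^3$ for every $p\le P$. The part of $|\det W|$ composed of these primes is thus at most $P^{D^3\log n}\le\exp(\log^{29}n)$.
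\end{proof}

For $p>P$, factors of degree greater than $d_0$ are handled by the next lemma. For a subspace $H\subset\F_p^m$, let $\rho(H)$ be the probability that a uniform sign vector is orthogonal to $H$.

\begin{lemma}\label{highdeg}
Let $m\in[n/2,n]$, $p>P$ and $d>d_0$, and suppose that $p^d\le\exp(cn)$. The probability that $S_m$ has a $d$-dimensional invariant subspace $H\subset\F_p^m$ with $\rho(H)>p^{-2}$ is at most $p^{-2}$.
\end{lemma}

\begin{proof}
Put $u=16d$, and let $B$ be an independent uniform $2u\times m$ sign matrix. Summing over the $d$-dimensional invariant subspaces $H$, we have
\[
\E\sum_H\rho(H)^{2u}\le4\max_\Theta\sum_V\Pr(S_mV=V\Theta,\ BV=0),
\]
where $V$ ranges over the $m\times d$ frames. For fixed $V$ and $\Theta$, the event is a linear system in independent signs. Apply Fourier inversion, and bound the factor of each sign either by \eqref{cos} or by $1$. This shows that the probability does not decrease if we make the system homogeneous, replace some signs by independent $\nu_{1/4}$ variables, and replace the others by $0$. (The factor $2$ between signs and bits is harmless, because $p$ is odd.)

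Split the indices into sets $I,I'$ whose sizes differ by at most one. Keep the $I\times I'$ block $M$ of $S_m$, the first $u$ rows $B_1$ of $B$ on $I'$, and the last $u$ rows $B_2$ on $I$. The system becomes
\[
\begin{pmatrix}M\\B_1\end{pmatrix}V_{I'}=0,\qquad\begin{pmatrix}M^\top\\B_2\end{pmatrix}V_I=0 .
\]
Let $K_1,K_2$ be the dimensions of the right kernels of these two matrices. The system has at most $p^{d(K_1+K_2)}$ solutions, and none of them is a frame unless $K_1+K_2\ge d$. For $k\ge d/2$ and small $c$, inequality \eqref{t2} gives
\[
\Pr(K_i=k)\le p^{-ku/4}+\exp(-c_0kn/5)\le2p^{-4dk}.
\]
Hence
\[
\E\sum_H\rho(H)^{2u}\le4\sum_{i=1}^2\sum_{k\ge d/2}p^{2dk}\Pr(K_i=k)\le32p^{-d^2}.
\]
By Markov's inequality, the probability in question is at most $32p^{64d-d^2}\le p^{-2}$.
\end{proof}

\begin{proposition}\label{medium}
Property \textup{(iii)} of Theorem \ref{arith} holds whp.
\end{proposition}

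\begin{proof}
Consider first the pairs with $\deg\beta>d_0$. By Lemma \ref{run}(i), such a pair gives a degenerate step. For fixed $m$ and $p$, there are at most $n$ degrees, and $F_m$ has at most $n$ irreducible factors. By Lemma \ref{highdeg} and the independence of $b_m$ and $S_m$, the probability that such a pair exists is at most $3n^2\sum_{p>P}p^{-2}=o(1)$.

Now let $\beta\mid\Phi_p(T;x)$ have degree $d\le d_0$, and let $\lambda$ be a root of $\beta$. We claim that $A$ or $A^\top$ has a $\lambda$-eigenvector over $\F_p(\lambda)$ orthogonal to $e$. This is clear if $\lambda I-A$ has nullity at least two. Otherwise $\adj(\lambda I-A)=vw^\top$ for eigenvectors $v$ of $A$ and $w$ of $A^\top$, and the claim follows from $(e^\top v)(e^\top w)=g(\lambda)=0$.

The conjugates of this eigenvector span a subspace defined over $\F_p$, which is counted by $X(p,d)$. On it, $\beta$ is the characteristic polynomial of $A$ or of $A^\top$. So the number of these pairs is at most $2\sum_{p\le\exp(cn)}\sum_{d\le d_0}X(p,d)$. For $c<c_1$, Proposition \ref{moment} and Mertens' theorem show that this sum has expectation $O(\log n)$. Markov's inequality completes the proof.
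\end{proof}

\section{Square-freeness of $\Phi_p(T;x)$ for large $p$}

Put $L=\lceil\log^2n\rceil$, and let $p$ be odd.

\begin{definition}
A set $I$ of coordinates is \emph{dissociated} for a subspace $H\subset\F_p^m$ if no nonzero vector with entries in $\{0,\pm1\}$ and support in $I$ is orthogonal to $H$.
\end{definition}

In this case a uniform sign vector lies in a given coset of $H^\perp$ with probability at most $2^{-|I|}$, as one sees by conditioning on the coordinates outside $I$.

\begin{lemma}\label{diss}
Whp, for all $m\in[n/2,n]$ and all primes $p>P$, every nonzero $S_m^2$-invariant subspace of $\F_p^m$ has a dissociated set of size $2L$.
\end{lemma}

\begin{proof}
Write $S=S_m$. Suppose that such a subspace $H$ has a maximal dissociated set $I$ of size $r<2L$. By maximality, there is an $m\times r$ matrix $U$ with entries in $\{0,\pm1\}$, whose rows in $I$ form the identity, such that $v=Uv_I$ for all $v\in H$. Define integer matrices
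\[
\Xi=(S^2U)_I,\qquad N=S^2U-U\Xi .
\]
The invariance of $H$ gives $N\Xi^jv_I=0$ over $\F_p$ for all $v\in H$ and $j\ge0$. So the matrix obtained by stacking $N,N\Xi,\dots,N\Xi^{r-1}$ has rank less than $r$ modulo $p$. Its minors are at most $n^{O(r^2)}<\sqrt P$ in absolute value. It therefore has rank less than $r$ over $\Q$, and by Cramer's rule it annihilates a nonzero integer vector $z$ with entries at most $\sqrt P$ in absolute value.

By the Cayley--Hamilton theorem, $N\Xi^jz=0$ for all $j$. Thus $w=Uz$ satisfies $S^{2j}w=U\Xi^jz$ for all $j$. So $w$ is a nonzero integer vector with entries in $[-P,P]$, and $w,Sw,S^2w,\dots$ span a space of dimension at most $4L$.

Fix a prime $q\in[100P,200P]$. Modulo $q$, we obtain $SV=V\Theta$ for some $\Theta$ and some $m\times d$ frame $V$ with $d\le4L$ and first column $w$. At most $10^{-m}q^{dm}$ frames have a first column with entries in $[-P,P]$. Expand $\Pr(SV=V\Theta)$ in characters as in Proposition \ref{moment}. For each frame, at most $q^{d^2}$ matrices $Y$ have $Z=0$. The other terms are bounded by Proposition \ref{fourier}, after rescaling $Y$ by $2$. Summing over $V$, $\Theta$ and $d$, the probability of failure for this $m$ is at most
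\[
\sum_{d\le4L}q^{d^2}\bigl(q^{d^2}10^{-m}+\exp(-c_1m)\bigr)=o(1/n).\qedhere
\]
\end{proof}

The next proof uses the decoupling method of Costello, Tao and Vu \cite{CTV}.

\begin{lemma}\label{quad}
Fix a matrix $S=S_m$ satisfying the conclusion of Lemma \ref{diss}. Let $p>P$, and let $\beta\in\F_p[x]$ be irreducible with $\beta^2\mid F_m$ and $\beta^2\nmid F_{m-1}$. Then $\beta^2\mid F_{m+1}$ with probability at most $2n^{-6}$ over the choice of $b=b_m$.
\end{lemma}

\begin{proof}
For a linear functional $\phi$ on $\F_p[x]/(\beta^2)$, let $M_\phi$ be obtained by applying $\phi$ to each entry of $\adj(xI-S)$. This matrix is a polynomial in $S$. Since $S\adj(xI-S)\equiv x\adj(xI-S)\pmod{\beta^2}$, the matrices $M_\phi$ form an $\F_p[S]$-module annihilated by $\beta(S)^2$. Hence the symmetric matrices $M_\phi+M_\phi^\top$ form an $\F_p[S^2]$-module $\mathcal B$. It is nonzero, because the last diagonal entry of $\adj(xI-S)$ is $F_{m-1}$ and $p$ is odd. By \eqref{rec}, if $\beta^2\mid F_{m+1}$, then $b^\top Bb=0$ for every $B\in\mathcal B$.

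Choose a generator $B$ of a minimal nonzero submodule of $\mathcal B$. Its annihilator is a maximal ideal of $\F_p[S^2]$, with residue field $\mathbb K$, say. The column space $H$ of $B$ is then a vector space over $\mathbb K$.

We claim that $\dim_{\mathbb K}H\le8$. In the notation of Lemma \ref{run}, we have $k_m\le k_{m-1}+1\le2$. So each of $\ker\beta(S)^2$ and $\ker\beta(S^\top)^2$ is generated by two elements under $S$, and by four under $S^2$. The space $H$ is a submodule of their sum. The claim follows because a polynomial ring in one variable over $\F_p$ is a principal ideal domain.

Choose a set $I$ of size $L$ that is dissociated for $H$, and put $l=\lceil24\log_2n\rceil$. Call $w\in H$ \emph{poor} if no $l$-subset of $I$ is dissociated for $\mathbb Kw$. For a poor $w$, take a maximal subset of $I$ that is dissociated for $\mathbb Kw$. On $\mathbb Kw$, every coordinate in $I$ is a $\{0,\pm1\}$-combination of the coordinates in this subset. So the vectors of $\{0,1\}^I$ induce at most $(2L+1)^l$ functionals on $\mathbb Kw$. They induce $2^L>(2L+1)^{8l}$ functionals on $H$. Therefore the poor vectors lie in a proper $\mathbb K$-subspace $H_0$ of $H$.

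Let $b'$ be an independent copy of $b$, and write $b-b'=y+z$, where $y$ is supported on $I$ and $z$ on its complement. Take each of the two parts of a vector from either $b$ or $b'$. By two applications of the Cauchy--Schwarz inequality, all four resulting vectors are zeros of all forms in $\mathcal B$ with probability at least $\Pr(\beta^2\mid F_{m+1})^4$. Taking the alternating sum of the four equations gives
\[
\Pr(\beta^2\mid F_{m+1})^4\le\Pr\bigl(y\perp\mathbb K(Bz)\bigr).
\]
The subspace $\{v:Bv\in H_0\}$ is proper and $S^2$-invariant. As $S^2$ is symmetric, its orthogonal complement is nonzero and $S^2$-invariant, and so has a dissociated set of size $L$ disjoint from $I$. Hence $\Pr(Bz\in H_0)\le2^{-L}$. If $Bz\notin H_0$, then $Bz$ is not poor, and $y\perp\mathbb K(Bz)$ has conditional probability at most $2^{-l}$. Finally, $(2^{-L}+2^{-l})^{1/4}\le2n^{-6}$.
\end{proof}

\begin{proposition}\label{large}
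Property \textup{(iv)} of Theorem \ref{arith} holds whp.
\end{proposition}

\begin{proof}
Suppose that $F_m$ has a repeated complex root. Since $S_m$ is normal, the eigenspace has dimension at least two, so this number is also a root of $F_{m-1}$. By \eqref{dict}, the ring $R(T_{m-1})$ is then infinite, and $T_{m-1}$ is not controllable by Proposition \ref{ideals}. So Proposition \ref{small} shows that whp all $F_m$ with $m\in[n/2,n]$ have nonzero discriminant.

Fix $m$, and condition on a matrix $S_m$ for which this discriminant is nonzero and the conclusion of Lemma \ref{diss} holds. The discriminant has absolute value at most $(2n)^{n^2}$. Hence at most $n^3\log_2(2n)$ pairs $(p,\beta)$ with $p>P$ satisfy $\beta^2\mid F_m$. For each of them, step $m$ is degenerate with probability at most $2\cdot2^{-2L}$. By Lemma \ref{quad}, the second alternative of Lemma \ref{run}(ii) has probability at most $2n^{-6}$. The sum over all pairs and all $m$ is $O(n^{-2}\log n)$. The result now follows from Lemma \ref{run}(ii) and \eqref{dict}.
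\end{proof}

Propositions \ref{small}, \ref{medium} and \ref{large} together prove Theorem \ref{arith}.

\section{Completing the proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ have properties (i)--(iv) of Theorem \ref{arith}. By Proposition \ref{ideals}, it suffices to count the ideals of $R(T)$. Since $\|A^je\|\le n^{j+1/2}$, Hadamard's inequality gives
\begin{equation}\label{size}
\log|R(T)|=2\log|\det W|\le n^2\log n .
\end{equation}
The number of ideals is multiplicative over the local factors of $R(T)$. We divide these factors into three groups.

By (ii), the product of the factors with residue characteristic at most $P$ has order $N\le\exp(2\log^{29}n)$. Each of its additive subgroups is generated by at most $\log_2N$ elements. So it has at most $N^{\log_2N}\le\exp(\log^{59}n)$ ideals.

By (iv) and Lemma \ref{chain}, every other factor belongs to a pair $(p,\beta)$, has order $p^{l_\beta\deg\beta}$, and has $l_\beta+1$ ideals. By (iii) and \eqref{size}, the factors with $p^{\deg\beta}\le\exp(cn)$ contribute at most $(n^3)^{\log^2n}$.

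For the remaining factors, \eqref{size} gives $cn\sum l_\beta\le n^2\log n$. They contribute
\[
\prod(l_\beta+1)\le2^{\sum l_\beta}\le n^{n/c}.
\]
Multiplying the three bounds, we obtain $\mu(T)\le n^{Cn}$ with $C=1+1/c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
For large $n$, at least half of the labelled tournaments satisfy $\mu(T)\le n^{Cn}$, and at most $n!\,n^{Cn}$ of these have any given spectrum. So there are at least $2^{\binom n2-O(n\log n)}$ spectra. Conversely, the number of spectra is at most the number of isomorphism classes of tournaments, which is $(1+o(1))2^{\binom n2}/n!$; see \cite{Moon}.
\end{proof}

\begin{remark}
The same proof shows that whp $\mu(T)\le\exp(\log^{59}n)\,4^{s}$, where $s$ is the number of prime factors of $\det W$, counted with multiplicity. A proof that typically $s=o(n\log n)$ would therefore improve Theorem \ref{main} at once.
\end{remark}

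\end{document}
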